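\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathcal E}
\newcommand{\CC}{\mathcal C}
\newcommand{\e}{\varepsilon}
\newcommand{\dm}{\,\mathrm d\mu}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\bf Minimizing half-harmonic maps into the circle with prescribed degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study half-harmonic maps with prescribed exterior values and prescribed degree:
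\[
(-\Delta)^{1/2}u=\lambda u\ \text{ in } I,\qquad u=g\ \text{ in } \T\setminus\bar I,\qquad |u|=1,\qquad \deg u=k .
\]
Here $I$ is a finite union of open arcs of the unit circle $\T$, and the function $\lambda$ is a Lagrange multiplier. We determine the degrees $k$ for which the energy has a minimizer.

\smallskip
(1) For every datum $g$ these degrees form an interval, whose two ends are given by two convex problems.

(2) For real analytic $g$ the interval is finite, unless $g$ or $\bar g$ extends to a holomorphic self-map of the disc that is not a finite Blaschke product. In contrast, on a single arc a generic $H^{1/2}$ datum has a minimizer in every degree.

(3) If $I$ is a single arc and $g$ is an automorphism of the disc, there are exactly two half-harmonic maps, minimizing or not. Their degrees are $0$ and $1$.

\smallskip
This gives the half-harmonic counterpart of Kuwert's classification for harmonic maps from the disc to the two-sphere. It also settles a question raised by Hyder and Martinazzi: whether a nonconstant datum can have minimizers in only finitely many classes.
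\end{abstract}

\section{Introduction and statement of results}

The half-wave maps equation
\[
\partial_sU=U\times(-\Delta)^{1/2}U,\qquad U(s,\cdot):\R\to\mathbb S^2,
\]
is a continuum model for spin chains with inverse-square interaction; see \cite{LS}. Its stationary states are the \emph{half-harmonic maps} of Da Lio and Rivi\`ere \cite{DR}. They also arise as limits of Ginzburg--Landau boundary reactions, and their harmonic extensions solve a free boundary problem \cite{MS}. We consider such maps with values in a great circle and with prescribed values outside finitely many intervals. By conformal invariance, the line may be replaced with the boundary $\T$ of the unit disc $\D$.

Throughout, $I\subset\T$ is a nonempty finite union of open arcs with disjoint closures, and $J:=\T\setminus\bar I\ne\emptyset$. Let $X:=H^{1/2}(\T;\mathbb S^1)$ and $g\in X$. The problem is
\begin{equation}\label{main}
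(-\Delta)^{1/2}u=\lambda u\ \text{ in } I,\qquad u=g\ \text{ in } J,\qquad u\in X,\qquad \deg u=k .
\end{equation}
The multiplier $\lambda$ is not given in advance. With $\mu$ the normalized arc length, it equals
\begin{equation}\label{lambda}
\lambda(x)=\int_\T\frac{|u(x)-u(y)|^2}{|x-y|^2}\dm(y).
\end{equation}
The energy and the degree are
\[
E(u):=\sum_{n\in\Z}|n|\,|\hat u(n)|^2,\qquad \deg u=\sum_{n\in\Z}n\,|\hat u(n)|^2 ,
\]
and we set
\[
\EE:=\{u\in X: u=g\text{ a.e. in }J\},\qquad \EE_k:=\{u\in\EE:\deg u=k\},\qquad m(k):=\inf_{\EE_k}E .
\]

\begin{definition}\rm
A map $u\in\EE$ is \emph{half-harmonic} if $\frac{\rm d}{{\rm d}s}E(ue^{is\varphi})|_{s=0}=0$ for all real $\varphi\in C_c^\infty(I)$. The degree $k$ is \emph{attained} if $E(u)=m(k)$ for some $u\in\EE_k$.
\end{definition}

Minimizers are half-harmonic. The difficulty in finding them is that $\EE_k$ is not weakly closed. A minimizing sequence may lose degree through concentrating M\"obius maps, called bubbles, each of energy $1$.

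The model for this question is the Dirichlet problem for harmonic maps $\D\to\mathbb S^2$. Brezis and Coron \cite{BC} and Jost \cite{J} found minimizers in two homotopy classes for every nonconstant datum. Kuwert \cite{K} then described all the classes that contain a minimizer. Every class does, except those lying beyond a holomorphic or antiholomorphic extension of the datum. For a parallel of $\mathbb S^2$ traversed once at constant speed, exactly two classes remain \cite{BC}. Guo, Huang, Huang, Lin and Wei \cite{GHHLW} recently showed that this datum has no further harmonic extensions, which solved an open problem of Brezis.

For half-harmonic maps, the Brezis--Coron theorem is due to Martinazzi and Hyder \cite{MH}.

\begin{thmA}
If $I$ is an arc and $g$ is not constant on $J$, then at least two degrees are attained.
\end{thmA}

They also gave examples of degrees that are not attained. In their recent paper \cite{HM}, which treats Blaschke products among other data, they compare the situation with Kuwert's theorem. They point out that they have no example of a datum for which only finitely many degrees are attained (constant data aside). Two questions therefore remain. \emph{Which degrees are attained? Can there be only finitely many?} We answer both.

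Our existence argument shares the minimizer-plus-bubble idea with the scheme used by Li, Liu and Zou \cite{LLZ} for Sobolev critical Schr\"odinger systems with prescribed masses, which builds on \cite{JL,WW}. That scheme has three parts. A monotonicity property of the constrained level shows that compactness can fail only at ``ground state level plus one bubble''. One gets below this threshold by adding a bubble to a minimizer, restoring the constraint, and using the Euler--Lagrange equation to evaluate the cost of the restoration. The sign of a Lagrange multiplier then prevents any loss in the constraint. In our setting the degree takes the place of the masses. The new feature is that the gain from the bubble is itself the multiplier of a convex problem. Consequently the bubble test is necessary as well as sufficient.

\subsection{General data}
Put
\begin{equation}\label{D}
D(v):=\sum_{n\ge1}n\,|\hat v(-n)|^2,\qquad\text{so that}\qquad E(u)=\deg u+2D(u)=-\deg u+2D(\bar u)\quad\text{for }u\in X.
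\end{equation}
We relax the pointwise constraint and consider
\begin{equation}\label{convex}
\min_{v\in\CC}D(v),\qquad \CC:=\{v\in L^\infty(\T;\mathbb C):\ |v|\le1,\ v=g\text{ a.e. in }J,\ D(v)<\infty\}.
\end{equation}
This problem has a unique solution $v_+=v_+(g)$, see Lemma \ref{Lconvex}. It need not belong to $X$. Define
\[
k_+(g):=\begin{cases}\deg v_+&\text{if } v_+\in X,\\ +\infty&\text{otherwise},\end{cases}\qquad\qquad k_-(g):=-k_+(\bar g).
\]

\begin{theorem}\label{T1}
Let $g\in X$. Then $k_-\le k_+$, and the following statements hold.
\begin{itemize}
\item[(1)] The degree $k\in\Z$ is attained if and only if $k_-\le k\le k_+$. In this case every minimizing sequence in $\EE_k$ is precompact in $H^{1/2}$.
\item[(2)] If $k_+<\infty$, then $v_+$ is the only minimizer in $\EE_{k_+}$, and $m(k)=m(k_+)+k-k_+$ for $k\ge k_+$.
\item[(3)] A half-harmonic map $u$, written as $e^{i\theta}$ on $I$, equals $v_+$ if and only if $\theta'\ge\lambda$ on $I$.
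\item[(4)] If $g$ is not constant on $J$, then $k_-<k_+$.
\end{itemize}
\end{theorem}

\begin{remark}\rm
Complex conjugation gives the corresponding statements at $k_-$. For one arc, (4) is Theorem A. In two dimensions, the interval of attained classes can end only at a conformal map. By (3), it ends here as soon as an \emph{inequality} holds.
\end{remark}

\subsection{Real analytic data}
We call $g$ \emph{real analytic} if $g|_J$ extends holomorphically to a neighbourhood of $\bar J$.

\begin{theorem}\label{T2}
Let $g$ be real analytic. Then $k_+=+\infty$ if and only if $g|_J$ is the boundary function of a holomorphic map $F:\D\to\D$ that is not a finite Blaschke product. Likewise, $k_-=-\infty$ if and only if $\bar g$ has this property. The two cases cannot occur together. In all other cases only finitely many degrees are attained.
\end{theorem}

\begin{remark}\rm
Thus finitely many degrees are attained for every unimodular rational function $g$. The same is true for $g=e^{i\psi}$ with $\psi$ a real trigonometric polynomial. The datum $g=\exp\frac{z+x_0}{z-x_0}$ on $J$, with $x_0\in I$, has $k_+=+\infty$. This reverses Kuwert's picture. For harmonic maps a holomorphic extension is what stops the sequence of minimizers. Here, for analytic data, it is needed for the sequence to go on.
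\end{remark}

Some regularity of $g$ is necessary in Theorem \ref{T2}.

\begin{theorem}\label{T3}
Let $I$ be an arc. For every $g$ in a dense $G_\delta$ subset of $X$, all degrees are attained.
\end{theorem}

We do not know whether the characterization in Theorem \ref{T2} extends to data that are only $C^\infty$ on $\bar J$.

\subsection{Monotone data}
The last result concerns all half-harmonic maps, whether or not they minimize.

\begin{theorem}\label{T4}
Let $I$ be an arc, and let $g$ be smooth in $J$ with nondecreasing argument.
\begin{itemize}
\item[(1)] Every half-harmonic map has degree at least $0$, and at most one has degree $0$.
\item[(2)] If $g$ is a Blaschke product of degree $d\ge1$, then $k_+=d$ and $0\le k_-\le d-1$.
\item[(3)] If $g$ is a Blaschke product of degree $1$, there are exactly two half-harmonic maps: $g$ itself and the minimizer in $\EE_0$.
\end{itemize}
\end{theorem}

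\begin{remark}\rm
Part (3) is the half-harmonic analogue of the example in \cite{BC} together with the theorem of \cite{GHHLW}. Our proof does not use these results.
\end{remark}

Several tools have a history. Energy expansions with one bubble go back to \cite{BC}, and one such expansion underlies Theorem A. Multiplication by Blaschke factors is a standard device for problems with prescribed degrees \cite{BMRS}. Problem \eqref{convex} is related to the bounded extremal problems of \cite{BLP}. The function $q$ below is the local Dirichlet integral of \cite{RS}, and the facts on Hankel operators are classical \cite{P}.

\subsection{Notations}
We write $z=e^{it}$ on $\T$. The symbol $\theta'$ is the $t$-derivative of a phase, while $f'$ and $h'$ are complex derivatives. The pairing $\langle\cdot,\cdot\rangle$ of distributions extends $\int(\cdot)(\cdot)\dm$. The Hermitian form associated with $D$ is $D(w,v)=\sum_{n\ge1}n\,\hat w(-n)\overline{\hat v(-n)}$. The letters $C,c,M$ denote constants that may change. We fix smooth functions $0\le\eta_j\le1$ that vanish near $\partial I$, tend to $1$ off $\partial I$, and are bounded in $H^{1/2}$. Rescaled bump functions provide them.

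\medskip\noindent{\bf Degree and regularity.}
The degree is an integer, is continuous on $X$ and is additive under products. Each $u\in X$ can be written as $z^{\deg u}e^{i\psi}$ with $\psi\in H^{1/2}(\T;\R)$, and $\psi$ is smooth where $u$ is; see \cite{BN,BBM}. Half-harmonic maps are $C^\infty$ in $I$; see \cite{DR,MS}. The quantities $E$, $D$ and $\deg$ are invariant under composition with automorphisms of $\D$ on the right.

\medskip\noindent{\bf Boundary values.}
We use the basic theory of the Hardy spaces $H^p$ as in \cite{G}. A holomorphic function with polynomial growth in $\D$ has a boundary distribution, denoted by the same letter. If this distribution is locally bounded, continuous or smooth on an open arc, then so is the function up to that arc. If it is real on the arc, the function extends across the arc by reflection. A nonzero holomorphic function that is bounded near an arc has nonzero boundary values a.e. on it.

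\medskip\noindent{\bf Hankel and Toeplitz operators.}
Let $P_+$ be the projection of $L^2$ onto $H^2$, and $P_-=1-P_+$. For $v\in L^\infty$ and $\phi\in H^2$ set $H_v\phi=P_-(v\phi)$ and $T_v\phi=P_+(v\phi)$. Then $D(v)$ is the squared Hilbert--Schmidt norm of $H_v$. Since $H_{vw}\phi=P_-(vH_w\phi)+H_vT_w\phi$, we have
\begin{equation}\label{leibniz}
D(vw)^{1/2}\le\|v\|_\infty D(w)^{1/2}+\|w\|_\infty D(v)^{1/2}.
\end{equation}

\subsection{Structure of the paper}
Section \ref{S2} contains the compactness result, the convex problem and the energy estimate, which together prove Theorem \ref{T1}. Section \ref{S3} analyses $v_+$ at the endpoints of $I$ and proves Theorem \ref{T2}. Theorem \ref{T3} is proved in Section \ref{S4}, and Theorem \ref{T4} in Section \ref{S5}.

\section{Existence for general data}\label{S2}

We begin with the compactness result. Its hypothesis is verified in Lemma \ref{Lbubble}.

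\begin{proposition}\label{Pcompact}
Assume that all classes $\EE_j$ are nonempty and that
\begin{equation}\label{mono}
|m(j+1)-m(j)|\le1\qquad\text{for all }j\in\Z .
\end{equation}
Let $\{u_n\}\subset\EE_k$ be a minimizing sequence. Then a subsequence converges weakly in $H^{1/2}$ to some $u\in\EE_\ell$, $\ell\in\Z$, with
\[
E(u)=m(\ell),\qquad m(k)=m(\ell)+|k-\ell| .
\]
If $\ell=k$, the convergence is strong.
\end{proposition}
\begin{proof}
A subsequence converges weakly in $H^{1/2}$ and a.e., so its limit $u$ lies in some $\EE_\ell$. By \eqref{D} and the weak lower semicontinuity of $D$,
\[
m(k)-k\ge E(u)-\ell,\qquad m(k)+k\ge E(u)+\ell .
\]
Hence $m(k)\ge E(u)+|k-\ell|\ge m(\ell)+|k-\ell|\ge m(k)$, where the last step is \eqref{mono}. Equality holds throughout. If $\ell=k$, the norms converge.
\end{proof}

\subsection{The multiplier}
Let $v\in L^\infty$ with $D(v)<\infty$. Write $v=f+\bar h$ with $f,h\in H^2$ and $h(0)=0$. Then $h\in H^{1/2}$ and $\pi D(v)=\int_\D|h'|^2$. We associate with $v$ the functions
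\[
\Lambda:=zh',\qquad \Phi:=z^2f'h',\qquad q(x):=\int_\T\frac{|h(y)-h(x)|^2}{|y-x|^2}\dm(y)\quad(x\in\T),
\]
and the distribution $K=K_v$ given by $\langle K,\varphi\rangle:=D(\varphi v,v)$. It is well defined by \eqref{leibniz}. For smooth $\phi$ we have $\langle\Lambda,\phi\rangle=D(\phi,v)$. By mollification, if $\Lambda$ is locally bounded on an open set $O\subset\T$, then
\begin{equation}\label{pair}
D(\phi,v)=\int\Lambda\phi\dm\qquad\text{for all }\phi\in L^\infty\text{ with }D(\phi)<\infty\text{ and compact support in }O .
\end{equation}
In particular, $K=\Lambda v$ on $O$.

\begin{lemma}\label{LK}
The following statements hold.
\begin{itemize}
\item[(1)] We have $q\in L^1$ and $K=q+\Psi$, where $\Psi$ is holomorphic in $\D$, $\Psi(0)=0$ and $|\Psi(z)|\le C(1-|z|)^{-3/2}$.
\item[(2)] For real smooth $\varphi$, $\frac{\rm d}{{\rm d}s}D(ve^{is\varphi})|_{s=0}=-2\langle\im K,\varphi\rangle$. Thus $u\in\EE$ is half-harmonic if and only if $\im K_u=0$ in $I$. If $\im K=0$ in $I$, then $\Psi$ is real on $I$ and extends holomorphically across $I$.
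\item[(3)] Suppose that $|v|=1$ a.e. on $\T$ and that $v=e^{i\theta}$ is smooth on an open arc. Let $\lambda$ be given by \eqref{lambda} for $v$. On that arc, $q$ is continuous and
\begin{equation}\label{ids}
2\re K=\lambda-\theta',\qquad 0\le q\le\lambda,\qquad \Phi=|K|^2+\theta'K .
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
(1) Expand $\frac{h(y)-h(x)}{y-x}=\sum_{i\ge0}y^i\sum_{n>i}\hat h(n)x^{n-1-i}$. For $j\ge0$, Parseval's identity gives
\[
\int q\,z^j\dm=\sum_{n\ge1}n\,\hat h(n)\overline{\hat h(n+j)}=D(z^jv,v)=\langle K,z^j\rangle .
\]
So $K-q$ has only positive frequencies. By \eqref{leibniz} and $D(\bar z^n)=n$, its $n$-th Fourier coefficient is $O(\sqrt n)$. This gives the growth bound.

(2) By \eqref{leibniz}, $D(ve^{is\varphi})=D(v)+2s\re D(i\varphi v,v)+O(s^2)$. The degree of $ue^{is\varphi}$ does not depend on $s$, and $\im\Psi=\im K$. The assertions follow.

(3) The functions $f$ and $h$ are smooth up to the arc. There,
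\[
\theta'v=-i\partial_tv=zf'-\bar\Lambda,\qquad zf'+\bar\Lambda=(-\Delta)^{1/2}v=2\,{\rm p.v.}\!\int\frac{v(x)-v(y)}{|x-y|^2}\dm(y).
\]
The second identity and $|v|=1$ give $\re\big(\bar v(zf'+\bar\Lambda)\big)=\lambda$. Subtracting $\bar v$ times the first identity yields $2\re K=\lambda-\theta'$. Multiplying the first identity by $\Lambda$ yields the formula for $\Phi$. Finally, $P_-$ maps the function $y\mapsto\frac{v(y)-v(x)}{y-x}$ to $\frac{\overline{h(y)-h(x)}}{y-x}$. Hence $q\le\lambda$.
\end{proof}

\subsection{The convex problem}

\begin{lemma}\label{Lconvex}
Problem \eqref{convex} has a unique solution $v=v_+$, and the following statements hold.
\begin{itemize}
\item[(1)] In $I$, $K$ is a real locally bounded function with $\Psi\le K\le0$, and $\Lambda$ is locally bounded.
\item[(2)] If $h\not\equiv0$, then $|v|=1$ and $K<0$ a.e. in $I$, and $\Phi$ is real on $I$.
\item[(3)] If $u\in\EE$ is half-harmonic and $K_u\le0$ in $I$, then $u=v_+$.
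\end{itemize}
\end{lemma}
\begin{proof}
A minimizer exists by weak-$*$ compactness and Fatou's lemma. Two minimizers have the same $h$ by strict convexity. Their difference is then an $H^\infty$ function vanishing on $J$, so it is zero.

(1) The variations $ve^{is\varphi}$ show that $\im K=0$ in $I$. Let $\eta\in C_c^\infty(I;\R)$ and $\phi\in C_c^\infty(I;\mathbb C)$ satisfy $|\phi|\le\eta$. Then $v+s(\phi-\eta v)\in\CC$ for small $s>0$, and therefore
\[
\re\langle\Lambda,\phi\rangle\ge\langle K,\eta\rangle .
\]
The choice $\phi=0$ gives $K\le0$. Since $K=q+\Psi$ with $q\ge0$, we get $\Psi\le K\le0$. Next, multiply $\phi$ by unimodular constants and let $\eta$ decrease to $|\phi|$. This gives $|\langle\Lambda,\phi\rangle|\le\int|K||\phi|\dm$, that is, $|\Lambda|\le|K|$ a.e. in $I$.

(2) By \eqref{pair}, $|\Lambda|\le|K|=|\Lambda||v|$. Since $h\not\equiv0$, we have $\Lambda\ne0$ a.e. in $I$. Hence $|v|=1$, $K<0$ and $\Lambda=K\bar v$ a.e. in $I$.

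For $0\le\eta\in C_c^\infty(I)$, it follows that the function
\[
s\mapsto\re\int\eta(z)\Lambda(z)\,v(e^{is}z)\dm(z)
\]
has a minimum at $s=0$. Insert $v=f+\bar h$. Before taking the real part, the term containing $f$ equals
\[
\sum_{n\ge1}\hat\eta(-n)\sum_{j=1}^nj\,\hat h(j)\hat f(n-j)e^{i(n-j)s}.
\]
This is smooth in $s$, and its derivative at $0$ is $i\langle\Phi,\eta\rangle$. Since $h$ is locally Lipschitz on $I$, the term containing $\bar h$ is differentiable at $0$. Its derivative $-i\int\eta|\Lambda|^2\dm$ is purely imaginary. Thus $\langle\im\Phi,\eta\rangle=0$.

(3) Let $w\in\CC$. The function $\eta_j(w-u)$ has compact support in $I$, where $u$ is smooth. By \eqref{pair},
\[
\re D(\eta_j(w-u),u)=\int_I\eta_jK_u\,\re(\bar uw-1)\dm\ge0 .
\]
By \eqref{leibniz}, $P_-(\eta_j(w-u))$ is bounded in $H^{1/2}$, so it converges weakly to $P_-(w-u)$. Hence $\re D(w-u,u)\ge0$, and $D(w)\ge D(u)$.
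\end{proof}

\subsection{The energy estimate}

\begin{lemma}\label{Lbubble}
All classes $\EE_k$ are nonempty, and \eqref{mono} holds. If $u\in\EE_k$ is half-harmonic and $K_u(x_0)>0$ for some $x_0\in I$, then
\begin{equation}\label{strict}
m(k+1)<E(u)+1 .
\end{equation}
\end{lemma}
\begin{proof}
After a rotation, $x_0=1\in I$. For small $\e>0$ put $a=1-\e$ and $b_\e(z)=\frac{a-z}{1-az}$. On $\T\setminus\{1\}$ we have $b_\e=e^{i\vartheta_\e}$, where
\[
\vartheta_\e=-\e\cot(t/2)+O(\e^2)\qquad\text{in }C^2_{\rm loc}(\T\setminus\{1\}).
\]
Let $\chi$ be a smooth real function that equals $1$ near $\bar J$ and $0$ near the point $1$. Put
\begin{equation}\label{ceps}
c_\e:=e^{-i\chi\vartheta_\e}=1+i\e\varphi+O(\e^2)\quad\text{in }C^2(\T),\qquad \varphi:=\chi\cot(t/2).
\end{equation}
Then $b_\e c_\e=1$ on $J$. So for every $u\in\EE_k$ we have $u_\e:=ub_\e c_\e\in\EE_{k+1}$. The factor $b_\e$ is the bubble, and $c_\e$ restores the datum.

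Since $D(b_\e)=0$, \eqref{leibniz} gives $D(u_\e)^{1/2}\le D(u)^{1/2}+O(\e)$. By \eqref{D}, $m(k+1)\le m(k)+1$. The same argument for $\bar g$ completes the proof of the first assertion.

Now let $u$ be half-harmonic. The function $e_a=\sqrt{1-a^2}/(1-az)$ and the functions $b_\e z^j$, $j\ge0$, form an orthonormal basis of $H^2$. Moreover $H_u(b_\e z^j)=H_{ub_\e}z^j$ and $H_ue_a=(\bar h-\overline{h(a)})e_a$. Hence, by Fatou's lemma,
\begin{equation}\label{gain}
D(ub_\e)=D(u)-(1-a^2)\int\frac{|h-h(a)|^2}{|1-az|^2}\dm\le D(u)-2\e q(1)+o(\e).
\end{equation}

We have $ub_\e\rightharpoonup u$ and $\varphi ub_\e\rightharpoonup\varphi u$ in $H^{1/2}$. Since $D(ub_\e)\le D(u)$, the convergence $P_-(ub_\e)\to P_-u$ is strong in $H^{1/2}$. By \eqref{ceps} and \eqref{leibniz},
\[
D(u_\e)=D(ub_\e)+2\e\re D(i\varphi ub_\e,ub_\e)+O(\e^2)=D(ub_\e)-2\e\langle\im\Psi,\varphi\rangle+o(\e).
\]
By the Euler--Lagrange equation, $\im\Psi$ is supported in $\bar J$, and $\varphi=\cot(t/2)$ near $\bar J$. As $\Psi(0)=0$, the Schwarz formula gives
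\[
\Psi(1)=i\Big\langle\im\Psi,\frac{z+1}{z-1}\Big\rangle=\langle\im\Psi,\varphi\rangle .
\]
Together with \eqref{gain} and $K=q+\Psi$, this yields
\[
D(u_\e)\le D(u)-2\e K_u(1)+o(\e).
\]
Now \eqref{strict} follows from \eqref{D}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Suppose that $k_+<\infty$. Then $v_+$ is the only minimizer of $D$ on $\CC\supset\EE$, so it is the only minimizer of $E$ on $\EE_{k_+}$. For $k>k_+$ and $u\in\EE_k$,
\[
E(u)=k+2D(u)>k+2D(v_+)=m(k_+)+k-k_+\ge m(k).
\]
This proves (2) and shows that no degree $k>k_+$ is attained. By conjugation, no degree $k<k_-$ is attained.

Take any $k$ and a minimizing sequence in $\EE_k$. Let $u\in\EE_\ell$ be given by Proposition \ref{Pcompact}. The degree $\ell$ is attained, so $k_-\le\ell\le k_+$.

If $\ell<k$, then $m(k)=m(\ell)+k-\ell$ and \eqref{mono} force $m(\ell+1)=E(u)+1$. By Lemma \ref{Lbubble}, $K_u\le0$ in $I$. By Lemma \ref{Lconvex}(3), $u=v_+$, and so $k>\ell=k_+$. In the same way, $\ell>k$ implies $k<k_-$. Thus $\ell=k$ whenever $k_-\le k\le k_+$, which proves (1).

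Part (3) follows from Lemma \ref{Lconvex} and \eqref{ids}. Finally, suppose $k_-=k_+$, and let $u$ be the minimizer in this class. Applying (2) and (3) to $u$ and to $\bar u$ gives $\theta'\ge\lambda$ and $-\theta'\ge\lambda$ on $I$. So $\lambda=0$ there, and $u$ is constant by \eqref{lambda}. This proves (4).
\end{proof}

\section{Nonexistence in large degrees for real analytic data}\label{S3}

In this section $g$ is real analytic and $v=v_+=f+\bar h$. Until the proof of Theorem \ref{T2} we assume $h\not\equiv0$, so that $|v|=1$ a.e. on $\T$ by Lemma \ref{Lconvex}. Our aim is to show that $v\in X$. By a \emph{half-plane} we mean a closed half-plane of $\mathbb C$ with $0$ on its boundary.

\begin{proposition}\label{Pfinite}
Assume that $|K|\le C\dist(\cdot,\partial I)^{-M}$ on $\T$. Assume also that $J$ can be divided into finitely many arcs, on each of which $K$ takes its values in a half-plane. Then $v\in X$.
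\end{proposition}
\begin{proof}
Since $|v|=1$, we have $H_v^*H_v=1-T_v^*T_v$ and $H_{\bar v}^*H_{\bar v}=1-T_vT_v^*$. By the polar decomposition, $T_v^*T_v$ and $T_vT_v^*$ are unitarily equivalent on the orthogonal complements of their kernels. Taking traces gives
\[
D(\bar v)\le D(v)+\dim\ker T_{\bar v}.
\]
It is therefore enough to show that $\ker T_{\bar v}$ has finite dimension.

By assumption there is a real step function $\sigma$, equal to $\pi$ on $I$, such that $\re(e^{i\sigma}K)\ge0$ a.e. on $\T$. The inequality is strict a.e. in $I$. Let $a_1,\dots,a_n$ be the division points, including $\partial I$, and put $\Pi(z)=\prod_j(z-a_j)$. With $\tilde\sigma$ the conjugate function, $\omega:=e^{i\sigma-\tilde\sigma}$ is a constant times a product of real powers of the functions $1-\bar a_jz$. So $\Pi^N\omega\in H^\infty$ for large $N$.

Since $|\partial_th|=|K|$ off $\partial I$, the function $\Pi^{N-1}h$ is Lipschitz on $\T$ for large $N$. Hence $\Pi^Nh'\in H^\infty$.

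Let $\phi\in\ker T_{\bar v}$, so that $v\bar\phi=z\xi$ with $\xi\in H^2$. Suppose that $\phi$ vanishes to order $nN$ at the origin. On $\T$ we have $|\Pi|^{2N}=cz^{-nN}\Pi^{2N}$ with $|c|=1$. Therefore
\[
|\Pi|^{2N}\omega K|\phi|^2=c\,z^2\,(\Pi^N\omega)\,(\Pi^Nh')\,\xi\,(z^{-nN}\phi)\in zH^1 .
\]
This function has integral zero. Its real part is nonnegative, and is positive at a.e. point of $I$ where $\phi\ne0$. So $\phi=0$, and $\dim\ker T_{\bar v}\le nN$.
\end{proof}

To verify these assumptions at the endpoints we use a Phragm\'en--Lindel\"of lemma. Let $B_r=\{t\in\mathbb C:|t|<r\}$.

\begin{lemma}\label{LPL}
Let $F$ be holomorphic in $B_r\setminus(-r,0]$, with $|F(t)|\le C|\im t|^{-M}$ for nonreal $t$.
\begin{itemize}
\item[(1)] We have $F(t)=O(t^{-M})$ as $t\downarrow0$. If $F$ is holomorphic in $B_r\setminus\{0\}$, it has at most a pole at $0$.
\item[(2)] If $\beta\ge0$ and $\limsup_{t\to x}|F(t)|\le C_0|x|^\beta$ for all $x\in(-r,0)$, then $F(t)=O(|t|^\beta)$ as $t\to0$.
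\end{itemize}
\end{lemma}
\begin{proof}
The mean of $-\log|\im(\cdot)|$ over the disc with centre $t$ and radius $|t|/2$ is at most $-\log|t|+C$. So (1) follows from the subharmonicity of $\log|F|$.

For (2), extend $U=\log^+(|t|^{-\beta}|F|/C_0)$ by zero to $(-r,0)$. Then $U$ is continuous and subharmonic in $B_r\setminus\{0\}$. The same mean value estimate gives $U=O(\log(1/|t|))$. Apply the maximum principle to $U-\delta\re t^{-1/4}$ in the slit disc of radius $r/2$, and let $\delta\to0$. This shows that $U$ is bounded near $0$.
\end{proof}

\begin{lemma}\label{Lend}
Near each point of $\partial I$ we have $|K|\le C\dist(\cdot,\partial I)^{-M}$. On the part of $J$ close to that point, $K$ takes its values in a half-plane.
\end{lemma}
\begin{proof}
We regard all functions as functions of $t$, where $z=e^{it}$ and $\im t>0$ corresponds to $\D$. Rotations and the symmetry $v(t)\mapsto\overline{v(-t)}$ preserve the problem. So we may assume that the endpoint is $t=0$, with $(-r,0)\subset J$ and $(0,r)\subset I$.

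In this proof $g$ denotes the analytic continuation of the datum to $B_{2r}$. For small $r$ it has no zeros and is unimodular on the real axis. Thus $\gamma:=-i\partial_tg/g$ is holomorphic in $B_{2r}$ and real on the real axis. All estimates below are for small $|t|$. The proof has four steps.

\medskip\noindent\emph{Step 1. A formula for $\re K$ on $J$.}
Let $w=v/g$ on $(-r,r)$, and put
\[
W(t)=\frac1{2\pi i}\int_0^r\frac{w(y)-1}{y-t}\,{\rm d}y,\qquad S(t)=\frac1{4\pi}\int_0^r\frac{|v(y)-g(y)|^2}{(y-t)^2}\,{\rm d}y .
\]
The boundary values of $W$ satisfy $W_+-W_-=w-1$ on $(-r,r)$. Hence
\[
\bar h+gW_-=g+gW_+-f\qquad\text{on }(-r,r).
\]
The left side extends holomorphically below the axis and the right side above it, with local $L^2$ boundary values. So both are equal to a function $A$ holomorphic in $B_r$.

For $t<0$ we obtain $\bar h=A-gW$ and $\bar K=i\,\partial_t\bar h/g$. In particular $|K|\le C/|t|$ there. For $t>0$, Lemmas \ref{Lconvex}(1) and \ref{LPL}(1) give $|K|\le|\Psi|\le Ct^{-M}$. This proves the first assertion.

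Substitute $W=(A-\bar h)/g$ in the undifferentiated term of $\bar K$, and use $2\re(1-w)=|v-g|^2$. We find
\begin{equation}\label{reK}
\re K=S+\re\,(A_1+A_2\bar h)\qquad\text{for }t<0,
\end{equation}
where $A_1$ and $A_2$ are holomorphic near $0$.

\medskip\noindent\emph{Step 2. Reduction to bounded $K$.}
The function $R:=\Phi-\gamma\Psi$ is holomorphic in the upper half of $B_r$ and has polynomial growth. It is real on $(0,r)$ by Lemmas \ref{LK}(2) and \ref{Lconvex}(2). By \eqref{ids},
\begin{equation}\label{R}
R=|K|^2+\gamma q\qquad\text{on }(-r,0),
\end{equation}
so $R$ is real there too. By reflection and Lemma \ref{LPL}(1), $R$ is meromorphic in $B_r$.

Since $g$ is Lipschitz, $\lambda\le C(1+S)$ and $S\le C(1+\lambda)$ for $t<0$. The function $S$ is nondecreasing for $t<0$. If $S(0^-)=\infty$, then $2\re K=\lambda-\gamma\to+\infty$, and we are done.

We may therefore assume that $\lambda$ is bounded for $t<0$. By \eqref{ids}, so are $q$ and $\re K$. If $R$ has a pole at $0$, then $|K|\to\infty$ by \eqref{R}. In that case $\im K$ has no zeros for small $t<0$, so it has a fixed sign, and we are done.

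It remains to treat the case where $R$ is holomorphic at $0$. Then $K$ and $\Psi=K-q$ are bounded for $t<0$. Extend $\Psi$ by reflection across $(0,r)$. By Lemma \ref{LPL}(2), $\Psi$ is bounded near $0$. Hence $K$ is bounded on both sides of $0$.

\medskip\noindent\emph{Step 3. One of the following holds as $t\uparrow0$:}
\begin{equation}\label{alt}
|K|/|t|^\beta\to c>0\ \text{ for some }\beta\ge0,\qquad\text{or}\qquad K=O(|t|^\beta)\ \text{ for all }\beta .
\end{equation}
Suppose that $K=O(|t|^\alpha)$ on both sides of $0$, for some $\alpha\ge0$. By Step 2 this holds with $\alpha=0$. We first claim that there is a real polynomial $P$ with
\begin{equation}\label{qexp}
q(t)=P(t)+O(|t|^{2\alpha+1/2})\qquad\text{on both sides of }0 .
\end{equation}

We have $|\partial_th|=|K|$, and $h\in H^{1/2}$ has no jump. So $h$ is Lipschitz near the endpoint $z=1$. Let $h_0$ be $h$ minus its value at that point. Then $h_0/(1-z)^{\alpha+1}$ lies in the Smirnov class. Its boundary values are in $L^2$ and are bounded near $1$. Consequently $|h_0(z)|\le C|z-1|^{\alpha+1}$ for $z\in\bar\D$ near $1$.

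Let $x=e^{it}$, $\rho=|x-1|$ and $\Gamma=\{y\in\T:|y-1|>2\rho\}$. The part of the integral $q(x)$ over $\T\setminus\Gamma$ is $O(\rho^{2\alpha+1})$. On $\Gamma$ we expand $|h_0(y)-h_0(x)|^2$ into three terms.

The term $|h_0(x)|^2\int_\Gamma|x-y|^{-2}\dm$ is $O(\rho^{2\alpha+1})$. For the mixed term, write
\[
\int_\Gamma\frac{h_0(y)}{|x-y|^2}\dm(y)=-\frac{x}{2\pi i}\int_\Gamma\frac{h_0(y)}{(y-x)^2}\,{\rm d}y .
\]
By Cauchy's theorem we may move the contour to $\D\cap\{|y-1|=2\rho\}$. So this integral is $O(\rho^\alpha)$, and the mixed term is $O(\rho^{2\alpha+1})$.

In the last term, $\int_\Gamma|h_0(y)|^2|e^{it}-y|^{-2}\dm$, we expand the kernel in powers $t^j$ with $j<2\alpha+1$. Its $j$-th derivative in $t$ is $O(|y-1|^{-2-j})$. So the coefficient integrals converge on all of $\T$, and extending them from $\Gamma$ to $\T$ costs $O(\rho^{2\alpha+1})$. The Taylor remainder contributes $O(\rho^{2\alpha+1}\log(1/\rho))$. This proves \eqref{qexp}.

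By \eqref{R} and \eqref{qexp}, $|K|^2$ equals a polynomial plus $O(|t|^{2\alpha+1/2})$ for $t<0$. If the polynomial has a nonzero term of degree less than $2\alpha+1/2$, the first alternative in \eqref{alt} holds. Otherwise $K=O(|t|^{\alpha+1/4})$ for $t<0$, and so
\[
\Psi+P=K-(q-P)=O(|t|^{\alpha+1/4})\qquad\text{for }t<0 .
\]
By Lemma \ref{LPL}(2), the same bound for $\Psi+P$ holds for $t>0$. By \eqref{qexp}, $K=O(|t|^{\alpha+1/4})$ on both sides. Iterating this argument proves \eqref{alt}.

\medskip\noindent\emph{Step 4. Conclusion.}
Let $A_3$ be the real analytic function obtained from $\re(A_1+A_2\bar h)$ by freezing $h$ at its value at the endpoint. Put $Z=S+A_3$. If $K=O(|t|^\beta)$ for $t<0$, then \eqref{reK} gives
\begin{equation}\label{Z}
\re K=Z+O(|t|^{\beta+1})\qquad\text{for }t<0 .
\end{equation}
By monotone convergence, each limit
\[
Z^{(j)}(0^-)=\frac{(j+1)!}{4\pi}\int_0^r\frac{|v-g|^2}{y^{j+2}}\,{\rm d}y+A_3^{(j)}(0)
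\]
exists in $(-\infty,+\infty]$.

Suppose that all these limits vanish. Then the integrals grow at most geometrically in $j$, because $A_3$ is analytic. So $v=g$ near $0$, and $W$ is holomorphic near $0$. Thus $K$ is real analytic across the endpoint, and the assertion is clear.

Otherwise let $\ell$ be the first index with $Z^{(\ell)}(0^-)\ne0$. By Taylor's formula, $|Z|\ge c|t|^\ell$, and $Z=o(|t|^{\ell-1})$ if $\ell\ge1$. In view of \eqref{Z}, the second alternative in \eqref{alt} is impossible. So the first one holds, with some $\beta\ge0$.

If $\ell<\beta+1$, then $\re K$ has the fixed sign of $Z$. If $\ell\ge\beta+1$, then $\re K=o(|K|)$, so $\im K$ has no zeros and has a fixed sign. In both cases $K$ stays in a half-plane for small $t<0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Suppose first that $h\not\equiv0$. On $J$ we have $f-g=-\bar h$, so $h$ continues analytically across $J$, and $K$ is real analytic in $J$. On a compact subarc of $J$, $\re K$ therefore changes sign only finitely often. By Lemma \ref{Lend} and Proposition \ref{Pfinite}, $v_+\in X$. Hence $k_+<\infty$.

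On the other hand, $h\equiv0$ if and only if $g|_J$ is the boundary function of some $F\in H^\infty$ with $|F|\le1$. In that case $v_+=F$. Such a function belongs to $X$ exactly when it is inner with finite Dirichlet integral. This means that it is a finite Blaschke product or a unimodular constant. The criterion for $k_+$ follows, and conjugation gives the one for $k_-$.

If $g$ and $\bar g$ both had extensions $F_1,F_2:\D\to\D$, then $F_1F_2=1$ on $J$ and hence in $\D$. This is impossible. The last assertion follows from Theorem \ref{T1}.
\end{proof}

\section{Existence in every degree for generic data}\label{S4}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
For $N\in\mathbb N$ let
\[
X_N:=\{g\in X:\ v_+(g)\in X,\ E(v_+(g))\le N\}.
\]
Then $\{k_+<\infty\}=\bigcup_NX_N$. By Baire's theorem, conjugation and Theorem \ref{T1}, it suffices to show that each $X_N$ is closed and has empty interior.

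\medskip\noindent\emph{Step 1. $X_N$ is closed.}
Let $g_j\in X_N$ and $g_j\to g$ in $X$. Along a subsequence, $v_+(g_j)\rightharpoonup v\in X$, with $v=g$ on $J$ and $E(v)\le N$. The map $v_+(g)\,g_j\bar g$ is admissible in \eqref{convex} for the datum $g_j$, and $g_j\bar g\to1$ in $H^{1/2}$. By \eqref{leibniz}, $D(v)\le D(v_+(g))$. So $v=v_+(g)$ and $g\in X_N$.

\medskip\noindent\emph{Step 2. $X_N$ has empty interior.}
Suppose that $g$ is an interior point, and put $v=v_+(g)$. With the notation of Lemma \ref{Lbubble}, let $B=b_\e^{N+1}$ and $\kappa=\bar c_\e^{\,N+1}$. Then $\kappa=B$ on $J$, and $\kappa=1+O(\e)$ in $C^2$.

Let $\tau_j$ be automorphisms of $\D$ that fix the two endpoints $a_1,a_2$ of $I$ and converge to $a_1$ on $\bar\D\setminus\{a_2\}$. They preserve $I$ and $J$. By conformal invariance, $g_j:=g\cdot(\kappa\circ\tau_j)$ is within $O(\e)$ of $g$ in $H^{1/2}$, uniformly in $j$. Fix $\e$ so small that all $g_j$ lie in $X_N$, and let $v_j=v_+(g_j)$. Comparing with $v\cdot(B\circ\tau_j)$ and using \eqref{leibniz}, we get $D(v_j)\le D(v)$.

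Along a subsequence, $v_j\rightharpoonup v^*$ and $v_j\circ\tau_j^{-1}\rightharpoonup w$ in $H^{1/2}$. We may also assume that $g\circ\tau_j^{-1}$ converges weakly. Its limit is a unimodular constant $c$, because the Dirichlet integrals of the harmonic extensions tend to zero on compact subsets of $\D$. On $J$ we then have $v^*=\kappa(a_1)g$ and $w=cB$. In particular $D(v^*)\ge D(v)$.

The quantity $\pi D$ is the integral over $\D$ of $|\partial_{\bar z}(\cdot)|^2$, applied to the harmonic extension. For a compact set $Q\subset\D$, the sets $Q$ and $\tau_j^{-1}(Q)$ are disjoint for large $j$. Hence
\[
D(v^*)+D(w)\le\liminf_jD(v_j)\le D(v).
\]
So $D(w)=0$, that is, $w\in H^\infty$. Therefore $w=cB$ on all of $\T$, and $E(w)=N+1$. This contradicts $E(w)\le\liminf_jE(v_j)\le N$.
\end{proof}

\section{The monotone case}\label{S5}

In this section $I$ is a single arc with endpoints $a_1,a_2$. It is convenient to state the main lemma for decreasing data.

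\begin{lemma}\label{Lpick}
Let $g$ be smooth in $J$ with nonincreasing argument. If $w\in\EE$ is half-harmonic and $\deg w\ge0$, then $\deg w=0$ and $w=v_+$.
\end{lemma}
\begin{proof}
We may assume that $w$ is not constant. Then $K=K_w$ is real on $I$, and $\re K>0$ on $J$ by \eqref{ids}. Write $w=z^ke^{i\psi}$ with $k=\deg w$, and define
\[
F:=zh'\,z^ke^{i(\psi+i\tilde\psi)} .
\]
This function is holomorphic in $\D$, smooth up to $I\cup J$, and vanishes to order at least $k+1$ at $0$. On $I\cup J$ we have $F=Ke^{-\tilde\psi}$.

The holomorphic function $\psi+i\tilde\psi$ has finite Dirichlet integral. So it is bounded by $C\big(\log\frac2{1-|z|}\big)^{1/2}$, and $e^{i(\psi+i\tilde\psi)}\in L^8(\D)$. Since $h'\in L^2(\D)$, we get $F\in L^{8/5}(\D)$.

Map $\D$ conformally onto the upper half-plane, so that $I$ goes to $(0,\infty)$ and $J$ to $(-\infty,0)$. Let $\zeta_0$ be the image of $0$. In the new variable put
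\[
G(\zeta):=\frac{\sqrt\zeta\,F(\zeta)}{(\zeta-\zeta_0)(\zeta-\bar\zeta_0)} .
\]
Then $G$ is holomorphic in the half-plane and real on $(0,\infty)$, and $\im G>0$ on $(-\infty,0)$.

Consider the disc with centre $\zeta$ and radius $|\zeta|/2$. By H\"older's inequality, the integral of $|F|$ over its part in the half-plane, divided by $|\zeta|^2$, is $O(|\zeta|^{-5/4})$ as $\zeta\to0$ and $O(|\zeta|^{5/4})$ as $\zeta\to\infty$. For $|G|$ the corresponding bounds are $O(|\zeta|^{-3/4})$ and $O(|\zeta|^{-1/4})$.

The function $U=\max\{-\im G,0\}$, extended by zero to the lower half-plane, is subharmonic in $\mathbb C\setminus\{0\}$. So it satisfies these last two bounds pointwise. Apply the maximum principle to $U-\delta\re(-i\zeta)^{-7/8}$ in the half-plane, and let $\delta\to0$. We find $U=0$, and hence $\im G>0$ in the open half-plane.

In particular $G(\zeta_0)\ne0$, which forces $k=0$. By the Cauchy--Riemann equations, $G$ is nondecreasing on $(0,\infty)$. Reflection across $(0,\infty)$ and the mean value bound show that $G(\zeta)\to0$ as $\zeta\to+\infty$. So $G\le0$ on $(0,\infty)$, that is, $K\le0$ in $I$. By Lemma \ref{Lconvex}(3), $w=v_+$.
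\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T4} (1) and (2)]
Part (1) is Lemma \ref{Lpick} applied to $\bar g$ and $\bar u$. A Blaschke product $g$ of degree $d\ge1$ has increasing argument and $D(g)=0$. So $v_+=g$ and $k_+=d$. Part (1) and Theorem \ref{T1} give $0\le k_-<d$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T4} (3)]
By conformal invariance we may assume $g(z)=z$. By (2), the degrees $0$ and $1$ are attained. In view of (1), it suffices to prove that every half-harmonic map $u\ne g$ has degree at most $0$.

For such a map $h\not\equiv0$, since otherwise $u-g$ would be an $H^\infty$ function vanishing on $J$. Hence $q>0$ on $I\cup J$. Put $R:=\Phi-\Psi$. By \eqref{ids},
\begin{equation}\label{Rglobal}
R=|K|^2+(\theta'-1)K+q\qquad\text{on }I\cup J .
\end{equation}
The right side is real, because $K$ is real on $I$ and $\theta'=1$ on $J$. By reflection and Lemma \ref{LPL}(1), $R$ is a rational function with poles at most at $a_1$ and $a_2$.

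Since $f',h'\in L^2(\D)$, we have $\Phi=o((1-|z|)^{-2})$. With Lemma \ref{LK}(1), this shows that the poles are at most simple. Also $R(0)=0$, and $R(\infty)=0$ by reflection. Therefore
\[
R(z)=\frac{cz}{(z-a_1)(z-a_2)} .
\]
By \eqref{Rglobal}, $R>0$ on $J$. A function of this form changes sign at its poles and has no zeros on $\T$, so $R<0$ on $I$. Using \eqref{Rglobal} again,
\[
K\,(K+\theta'-1)<0\qquad\text{on }I .
\]
So $K$ has no zero in $I$. If $K<0$, Lemma \ref{Lconvex}(3) gives $u=v_+=g$, which we have excluded. Thus $K>0$, and $\theta'<1$ on $I$.

The smooth functions $\eta_ju$ converge weakly to $u$ in $H^{1/2}$. Since $\theta'=1$ on $J$, we conclude that
\[
\deg u=\lim_j\sum_nn\,\hat u(n)\overline{\widehat{\eta_ju}(n)}=\lim_j\int\eta_j\theta'\dm<1 .
\]
Hence $\deg u\le0$, and the proof is complete.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BLP} L. Baratchart, J. Leblond, J. R. Partington, Hardy approximation to $L^\infty$ functions on subsets of the circle, \emph{Constr. Approx.} 12 (1996), 423--435.
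\bibitem{BMRS} L. Berlyand, P. Mironescu, V. Rybalko, E. Sandier, Minimax critical points in Ginzburg--Landau problems with semi-stiff boundary conditions: existence and bubbling, \emph{Comm. Partial Differential Equations} 39 (2014), 946--1005.
\bibitem{BBM} J. Bourgain, H. Brezis, P. Mironescu, Lifting in Sobolev spaces, \emph{J. Anal. Math.} 80 (2000), 37--86.
\bibitem{BC} H. Brezis, J.-M. Coron, Large solutions for harmonic maps in two dimensions, \emph{Comm. Math. Phys.} 92 (1983), 203--215.
\bibitem{BN} H. Brezis, L. Nirenberg, Degree theory and BMO. I, \emph{Selecta Math.} 1 (1995), 197--263.
\bibitem{DR} F. Da Lio, T. Rivi\`ere, Three-term commutator estimates and the regularity of $1/2$-harmonic maps into spheres, \emph{Anal. PDE} 4 (2011), 149--190.
\bibitem{G} J. B. Garnett, \emph{Bounded Analytic Functions}, revised first edition, Springer, 2007.
\bibitem{GHHLW} Q. Guo, X. Huang, Y. C. Huang, F. Lin, J. Wei, On Brezis' Open Problem 3.1, arXiv:2606.08648.
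\bibitem{HM} A. Hyder, L. Martinazzi, Non-constancy and multiplicity of half-harmonic maps from intervals into the circle, arXiv:2607.20016.
\bibitem{JL} L. Jeanjean, T. T. Le, Multiple normalized solutions for a Sobolev critical Schr\"odinger equation, \emph{Math. Ann.} 384 (2022), 101--134.
\bibitem{J} J. Jost, The Dirichlet problem for harmonic maps from a surface with boundary onto a 2-sphere with nonconstant boundary values, \emph{J. Differential Geom.} 19 (1984), 393--401.
\bibitem{K} E. Kuwert, Minimizing the energy of maps from a surface into a 2-sphere with prescribed degree and boundary values, \emph{Manuscripta Math.} 83 (1994), 31--38.
\bibitem{LS} E. Lenzmann, A. Schikorra, On energy-critical half-wave maps into $\mathbb S^2$, \emph{Invent. Math.} 213 (2018), 1--82.
\bibitem{LLZ} H. Li, T. Liu, W. Zou, Normalized solutions for a class of Sobolev critical Schr\"odinger systems, arXiv preprint, October 2024.
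\bibitem{MH} L. Martinazzi, A. Hyder, One-dimensional half-harmonic maps into the circle and their degree, arXiv preprint, 2024.
\bibitem{MS} V. Millot, Y. Sire, On a fractional Ginzburg--Landau equation and $1/2$-harmonic maps into spheres, \emph{Arch. Ration. Mech. Anal.} 215 (2015), 125--210.
\bibitem{P} V. V. Peller, \emph{Hankel Operators and Their Applications}, Springer, 2003.
\bibitem{RS} S. Richter, C. Sundberg, A formula for the local Dirichlet integral, \emph{Michigan Math. J.} 38 (1991), 355--379.
\bibitem{WW} J. Wei, Y. Wu, Normalized solutions for Schr\"odinger equations with critical Sobolev exponent and mixed nonlinearities, \emph{J. Funct. Anal.} 283 (2022), 109574.
\end{thebibliography}
\end{document}
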